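\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Hol}{\textup{H\"ol}}
\newcommand{\df}{\mathrm{d_f}}
\newcommand{\Da}{\Delta_{\alpha}}
\newcommand{\E}{\mathcal{E}_{\alpha}}
\newcommand{\Ha}{\mathcal{H}_{\alpha}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\K}{\mathrm{K}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\m}{\mathrm{m}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Gerontogiannis and Mesland showed that Schatten norms of commutators with a fractional Laplacian metrise the weak $*$-topology on the probability measures of a compact Ahlfors regular space. We give a short and elementary proof of their theorem. The lower estimate for the commutator is read off from one matrix coefficient, while the upper estimate and the Weyl law follow by partitioning the space at one scale. The proof covers a larger range of Schatten exponents, including the operator norm, and answers their question about the behaviour of the metrics as $p\to\infty$.
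\end{abstract}

\title[An elementary approach to ideal quantum metrics]{An elementary approach to ideal quantum metrics from fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Monge--Kantorovi\v{c} metrics, Ahlfors regular, Schatten ideals, quantum metric spaces}
\maketitle

\section*{Introduction}

Following Connes \cite{Con} and Rieffel \cite{Rie}, one can measure the distance between two states by testing them on elements whose commutator with a fixed self-adjoint operator is small. The basic problem is to decide whether this distance generates the weak $*$-topology. Gerontogiannis and Mesland \cite{GM} solved it for the fractional Dirichlet Laplacian $\Da$ of any compact Ahlfors $\df$-regular space $(X,d,\mu)$, with commutators measured in a Schatten ideal $\Sp$. For $0<2\alpha<\beta\leq 1$ and Borel probability measures $\varphi,\psi$ on $X$, their distance is
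\[
\rho_{\alpha,\beta,p}(\varphi,\psi):=\sup\{|\varphi(h)-\psi(h)|: h\in\Hol_\beta(X,d),\ \|\cl([\Da,\m_h])\|_{\Sp}\leq 1\},
\]
where $\m_h$ is multiplication by the $\beta$-H\"older function $h$. The purpose of this paper is to give a simple proof of their main theorem, in the following stronger form. We write
\[
p_0:=\frac{\df}{\beta-2\alpha}.
\]

\begin{thmA}[{Theorem \ref{thm:main}}]
Let $0<2\alpha<\beta\leq 1$ and $p_0<p\leq\infty$. Then $\rho_{\alpha,\beta,p}$ is a metric that generates the weak $*$-topology on the Borel probability measures on $X$. Moreover, there are constants $0<c_p<C$ such that
\[
c_p\, d(x,y)^{\beta}\leq\rho_{\alpha,\beta,p}(\delta_x,\delta_y)\leq C\, d(x,y)^{2\alpha}\qquad (x,y\in X).
\]
The constant $C$ does not depend on $p$, and $c_p$ increases with $p$ to a finite limit.
\end{thmA}

In \cite[Theorem A]{GM} this is proved for $\max\{\ell p_0,1\}<p<\infty$, where $\ell=1$ if $p_0\geq 2$ and $\ell=\lceil \df/\beta\rceil+1$ otherwise. The upper constant obtained there diverges as $p\to\infty$. Theorem \ref{thm:main} also contains the remaining assertions of the detailed version \cite[Theorem 3.3]{GM}, namely that $\Da$ defines a spectral triple and that its summability threshold is exactly $\df/2\alpha$.

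The first remark of \cite{GM} asks whether the upper constant can be kept bounded in $p$, with a view to a limiting metric at $p=\infty$. Theorem A shows that it can. A short supplement identifies the limit and closes the gap between the exponents $\beta$ and $2\alpha$.

\begin{thmB}[{Theorem \ref{thm:limit}}]
As $p\to\infty$, the metrics $\rho_{\alpha,\beta,p}$ increase uniformly to the Connes metric $\rho_{\alpha,\beta,\infty}$. For every $p_0<p\leq\infty$, the distance $\rho_{\alpha,\beta,p}(\delta_x,\delta_y)$ is comparable to $d(x,y)^{2\alpha}$.
\end{thmB}

\subsection*{The method}
The commutator $[\Da,\m_h]$ extends to the integral operator $\K_h$ with kernel $(h(x)-h(y))d(x,y)^{-\df-2\alpha}$. Theorem A rests on the two estimates
\[
\Hol_{2\alpha}(h)\lesssim\|\K_h\|,\qquad s_n(\K_h)\lesssim\Hol_\beta(h)\,n^{-1/p_0}.
\]

The lower estimate is the hardest step of \cite{GM}. There it is reached through Haar wavelets, adjacent systems of dyadic cubes, a metric version of the nearly weakly orthonormal sequences of Rochberg--Semmes \cite{RS}, and a fractional Sobolev embedding. Our main observation is that the operator norm already suffices, and that one needs to test it only once. Choose two points at which the $2\alpha$-H\"older quotient of $h$ is at least half of its supremum. That same supremum limits the oscillation of $h$ near each of the points. Hence the kernel has no cancellation on a product of two small balls around them, and the corresponding matrix coefficient gives the estimate.

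For the upper estimate we partition $X$ into cells of size $r$ and freeze the first variable of the kernel on each cell. The error is controlled by one symmetric kernel, to which Schur's test applies. The same partition and the min-max principle give the Weyl law, which in \cite{GM} is deduced from Assouad's embedding theorem and Triebel's spectral theory of Besov spaces on fractals. Thus no dyadic cubes, maximal functions or embedding theorems are needed. We use only textbook facts, and no result of \cite{GM}.

\subsection*{Relation to earlier work}
The construction and the formula for the commutator are due to \cite{GM}, and the computation in Lemma \ref{lem:domain} is the one made in \cite[Theorem 2.13]{GM}. Approximating a kernel by piecewise constant ones is a classical way to bound singular values, see \cite{BS,CHK}. It is also used in \cite[Proposition 2.17]{GM}, where the kernel is truncated at one scale and averaged at a finer one, which causes the factor $\ell$. Our Weyl law follows the classical min-max argument; for a related result on metric-measure spaces see \cite{Pes}.

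Testing a commutator on sets where its kernel has one sign is the idea behind the median method, which is applied to all dyadic cubes in \cite[Lemma 2.19]{GM}, following \cite{FLLVW}. The closest precedent we know for our lower estimate is in the recent work of Goffeng--Masters \cite[Section 4]{GoM} on Cuntz--Krieger algebras. They bound H\"older constants of locally constant functions on shift spaces by operator norms, using compressions to pairs of cylinders. Their setting is ultrametric, so that the distance is constant between two disjoint cylinders. In Proposition \ref{prop:lower} the choice of a nearly extremal pair of points takes the place of this structure. Absorbing an error into a seminorm known to be finite, as we do there, is a familiar device from Schauder theory.

On Euclidean space, much finer information on these commutators is available from Janson--Peetre \cite{JP} and Frank--Sukochev--Zanin \cite{FSZ}. The decay rate found in \cite{FSZ} agrees with ours for $\beta=1$. On metric spaces, Hyt\"onen \cite{Hyt} and Hyt\"onen--Wu \cite{HW} characterise Schatten-class commutators of singular and fractional integrals, that is, of operators of order zero and of negative order.

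\begin{remark}
The proof in \cite{GM} passes through a bound for a fractional Sobolev seminorm of $h$ by $\|\K_h\|_{\Sp}$. This is of independent interest, but it is not part of their theorem and we bypass it. We also do not revisit the closed formula and the dynamical applications in \cite[Theorems B--D]{GM}.
\end{remark}

\section{Preliminaries}

\subsubsection*{Notation}
The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $(X,d,\mu)$ and on the exponents $\alpha,\beta,\gamma$. In particular, such constants never depend on $p$. We use $\simeq$ for an inequality of this kind in both directions. Functions are complex-valued, and inner products are linear in the second variable. The characteristic function of a set $U$ is $\chi_U$.

\subsection{Ahlfors regular metric-measure spaces}
Throughout, $(X,d)$ is a compact metric space of diameter $R>0$, and $\mu$ is a finite Borel measure that is Ahlfors $\df$-regular for some $\df>0$. In terms of open balls, this means that for some $C_\mu\geq1$ and all $x\in X$,
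\begin{equation}\label{eq:Ahlfors}
\mu(B(x,r))\leq C_\mu r^{\df}\quad (r>0),\qquad \mu(B(x,r))\geq C_\mu^{-1}r^{\df}\quad(0<r\leq R).
\end{equation}
Points have measure zero, so kernels need only be defined off the diagonal. For $0<\beta\leq1$ we put
\[
\Hol_\beta(h):=\sup_{x\neq y}\frac{|h(x)-h(y)|}{d(x,y)^\beta}.
\]
The functions for which this is finite form a $*$-algebra $\Hol_\beta(X,d)$, which is dense in $C(X)$ by the Stone--Weierstrass theorem.

We fix $0<\alpha<1$ and abbreviate $q:=\df+2\alpha$. All singular integrals below are estimated by means of the kernels
\[
G_{\gamma,r}(x,y):=\frac{\min\{d(x,y),r\}^{\gamma}}{d(x,y)^{q}}.
\]

\begin{lemma}\label{lem:Schur}
Let $\gamma>2\alpha$ and $r>0$. Then, for every $x\in X$,
\[
\int_X G_{\gamma,r}(x,y)\dd\mu(y)\lesssim r^{\gamma-2\alpha}.
\]
Consequently, a measurable kernel $k$ with $|k|\lesssim G_{\gamma,r}$ defines an operator on $L^2(X,\mu)$ of norm $\lesssim r^{\gamma-2\alpha}$.
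\end{lemma}

\begin{proof}
By \eqref{eq:Ahlfors}, the annulus $2^{j-1}r\leq d(x,y)<2^jr$ contributes at most a constant times $r^{\gamma-2\alpha}\min\{2^{j\gamma},1\}2^{-2\alpha j}$. These numbers are summable over $j\in\mathbb Z$. The second assertion is Schur's test: by the Cauchy--Schwarz inequality and the symmetry of $G_{\gamma,r}$,
\[
\int_X\int_X G_{\gamma,r}(x,y)|g(x)||f(y)|\dd\mu(y)\dd\mu(x)\lesssim r^{\gamma-2\alpha}\|g\|_{L^2}\|f\|_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:partition}
For every $0<r\leq R$ there are points $z_1,\ldots,z_N$ and a Borel partition $V_1,\ldots,V_N$ of $X$ such that
\[
B(z_i,r/2)\subset V_i\subset B(z_i,r),\qquad \mu(V_i)\simeq r^{\df},\qquad N\simeq r^{-\df}.
\]
In particular, for all large $n$ we can choose $r\simeq n^{-1/\df}$ so that $N<n$, and we can also choose $r\simeq n^{-1/\df}$ so that $N>n$.
\end{lemma}

\begin{proof}
Take a maximal set $\{z_1,\ldots,z_N\}$ with mutual distances at least $r$. Assign each $x\in X$ to the nearest $z_i$, choosing the least index in case of a tie. This gives the inclusions, and the estimates follow from \eqref{eq:Ahlfors} and $\sum_i\mu(V_i)=\mu(X)$. If $A^{-1}r^{-\df}\leq N\leq Ar^{-\df}$, then $r=(2A/n)^{1/\df}$ and $r=(2An)^{-1/\df}$ are the two required choices.
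\end{proof}

\subsection{Forms and singular values}\label{sec:forms}
We recall some standard facts, see \cite[Chapter 4]{Dav} and \cite[Chapter II]{GK}. A densely defined, closed, non-negative form $\mathcal Q$ on an infinite-dimensional Hilbert space has a positive self-adjoint generator $D$. A vector $f\in\Dom\mathcal Q$ lies in $\Dom D$, with $Df=u$, exactly when $\mathcal Q(g,f)=\langle g,u\rangle$ for all $g\in\Dom\mathcal Q$. Put
\begin{equation}\label{eq:minmax}
\lambda_n:=\inf_{\substack{W\subset\Dom\mathcal Q\\ \dim W=n+1}}\ \sup_{0\neq f\in W}\frac{\mathcal Q(f,f)}{\|f\|^2}\qquad(n\geq0).
\end{equation}
The min-max principle says that $D$ has compact resolvent if and only if $\lambda_n\to\infty$, and that the $\lambda_n$ are then its eigenvalues, repeated according to multiplicity.

For a bounded operator $T$ and $n\geq1$, let
\[
s_n(T):=\inf\{\|T-F\|:\rank F<n\}.
\]
Then $T$ is compact if and only if $s_n(T)\to0$, and in that case these are its singular values. For $0<p\leq\infty$, the ideal $\Sp$ consists of the compact operators for which $\|T\|_{\Sp}:=\|(s_n(T))_n\|_{\ell^p}$ is finite. This is a norm for $p\geq1$ and a quasi-norm for $p<1$. We always have $\|T^*\|_{\Sp}=\|T\|_{\Sp}\geq\|T\|=\|T\|_{\mathcal S_\infty}$.

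\section{Fractional Dirichlet Laplacian}

Consider the form
\[
\E(g,f):=\frac12\int_X\int_X\frac{\overline{(g(x)-g(y))}\,(f(x)-f(y))}{d(x,y)^{q}}\dd\mu(y)\dd\mu(x)
\]
on the space $\Ha$ of all $f\in L^2(X,\mu)$ with $\E(f,f)<\infty$. It is closed by Fatou's lemma. It is densely defined, since $\Ha$ contains the Lipschitz functions by Lemma \ref{lem:Schur} with $\gamma=2$ and $r=R$. Its generator is the \emph{fractional Dirichlet Laplacian} $\Da$.

\subsection{Weyl law}

\begin{prop}\label{prop:Weyl}
The operator $\Da$ has compact resolvent. Its eigenvalues satisfy $\lambda_0=0$ and $\lambda_n\simeq n^{2\alpha/\df}$ for $n\geq1$.
\end{prop}

\begin{proof}
Define $\lambda_n$ by \eqref{eq:minmax}, and take a partition at scale $r$ from Lemma \ref{lem:partition}. If $n\geq N$, then every $(n+1)$-dimensional subspace of $\Ha$ contains some $f\neq0$ with integral zero on each $V_i$. Since $\diam V_i\leq 2r$ and $\mu(V_i)\simeq r^{\df}$,
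\[
\|f\|_{L^2}^2=\sum_{i}\frac1{2\mu(V_i)}\int_{V_i}\int_{V_i}|f(x)-f(y)|^2\dd\mu(y)\dd\mu(x)\lesssim r^{2\alpha}\E(f,f).
\]
Hence $\lambda_n\gtrsim r^{-2\alpha}$ for $n\geq N$.

For the opposite bound, let $\phi_i(x):=\max\{0,1-2d(x,z_i)/r\}$. This function vanishes outside $V_i$, is at least $1/2$ on $B(z_i,r/4)$, and satisfies $|\phi_i(x)-\phi_i(y)|\leq 2r^{-1}\min\{d(x,y),r\}$. By Lemma \ref{lem:Schur},
\[
\E(\phi_i,\phi_i)\leq 4r^{-2}\int_{V_i}\int_XG_{2,r}(x,y)\dd\mu(y)\dd\mu(x)\lesssim r^{\df-2\alpha}\lesssim r^{-2\alpha}\|\phi_i\|_{L^2}^2.
\]
For given $x,y$, at most two of the differences $\phi_i(x)-\phi_i(y)$ are non-zero. So every $f=\sum_ia_i\phi_i$ satisfies
\[
\E(f,f)\leq2\sum_i|a_i|^2\E(\phi_i,\phi_i)\lesssim r^{-2\alpha}\|f\|_{L^2}^2.
\]
Hence $\lambda_n\lesssim r^{-2\alpha}$ for $n<N$.

The two choices of $r$ in Lemma \ref{lem:partition} now give $\lambda_n\simeq n^{2\alpha/\df}$ for large $n$, and in particular the resolvent is compact. Finally, $\E(f,f)=0$ exactly when $f$ is constant. Thus $\lambda_0=0<\lambda_1$, and the estimate extends to all $n\geq1$.
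\end{proof}

\subsection{Analysis of domain}
From now on $0<2\alpha<\beta\leq1$. For $h\in\Hol_\beta(X,d)$, the kernel
\[
K_h(x,y):=\frac{h(x)-h(y)}{d(x,y)^{q}}
\]
is dominated by $\Hol_\beta(h)G_{\beta,R}$. By Lemma \ref{lem:Schur} it defines an operator $\K_h$ on $L^2(X,\mu)$ with
\begin{equation}\label{eq:bounded}
\|\K_h\|\lesssim\Hol_\beta(h),\qquad \K_h^*=-\K_{\overline h}.
\end{equation}

\begin{lemma}\label{lem:domain}
For $h\in\Hol_\beta(X,d)$, the operator $\m_h$ preserves $\Dom\Da$, and $\cl([\Da,\m_h])=\K_h$.
\end{lemma}

\begin{proof}
Multiplication by $h$, and likewise by $\overline h$, preserves $\Ha$. This follows from
\[
|h(x)f(x)-h(y)f(y)|\leq\|h\|_\infty|f(x)-f(y)|+\Hol_\beta(h)d(x,y)^\beta|f(y)|
\]
and Lemma \ref{lem:Schur} with $\gamma=2\beta$ and $r=R$. For $f,g\in\Ha$, expanding the integrands gives
\begin{align*}
\E(g,hf)-\E(\overline hg,f)&=\frac12\int_X\int_XK_h(x,y)\bigl(\overline{g(x)}f(y)-\overline{g(y)}f(x)\bigr)\dd\mu(y)\dd\mu(x)\\
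&=\langle g,\K_hf\rangle,
\end{align*}
because $K_h$ is antisymmetric and both terms are absolutely integrable. If $f\in\Dom\Da$, we obtain $\E(g,hf)=\langle g,h\Da f+\K_hf\rangle$ for all $g\in\Ha$. This means that $hf\in\Dom\Da$ and $\Da(hf)=h\Da f+\K_hf$.
\end{proof}

\subsection{Schatten commutators and norm estimates}
We now prove the two estimates on which Theorem A rests.

\begin{prop}\label{prop:upper}
Let $h\in\Hol_\beta(X,d)$. For each partition in Lemma \ref{lem:partition} there is an operator $\F_r$, with range in the span of $\chi_{V_1},\ldots,\chi_{V_N}$, such that
\begin{equation}\label{eq:approx}
\|\K_h-\F_r\|\lesssim\Hol_\beta(h)\,r^{\beta-2\alpha}.
\end{equation}
Consequently, $s_n(\K_h)\lesssim\Hol_\beta(h)\,n^{-1/p_0}$ for all $n\geq1$.
\end{prop}

\begin{proof}
We may assume that $\Hol_\beta(h)\leq1$. Let $\F_r$ be the integral operator whose kernel is given, for $x\in V_i$, by
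\[
F_r(x,y):=\begin{cases}K_h(z_i,y),&\text{if }d(z_i,y)\geq2r,\\0,&\text{otherwise.}\end{cases}
\]
It has the required range. By Lemma \ref{lem:Schur}, it suffices to show that $|K_h-F_r|\lesssim G_{\beta,r}$.

Let $x\in V_i$ and put $t:=d(x,y)$ and $u:=d(z_i,y)$, so that $|t-u|<r$. If $u<2r$, then $t<3r$ and
\[
|K_h(x,y)-F_r(x,y)|=|K_h(x,y)|\leq t^{\beta-q}\leq3G_{\beta,r}(x,y).
\]
If $u\geq2r$, then $t>r$ and $t\simeq u$. The mean value theorem gives
\begin{align*}
|K_h(x,y)-F_r(x,y)|&\leq|h(x)-h(z_i)|\,u^{-q}+|h(x)-h(y)|\,|t^{-q}-u^{-q}|\\
&\lesssim r^\beta t^{-q}+rt^{\beta-1}t^{-q}\leq2G_{\beta,r}(x,y),
\end{align*}
where the last step uses $\beta\leq1$. This proves \eqref{eq:approx}.

For large $n$, choose $r\simeq n^{-1/\df}$ with $N<n$. Then $s_n(\K_h)\leq\|\K_h-\F_r\|\lesssim n^{-1/p_0}$. The remaining finitely many $n$ are covered by \eqref{eq:bounded}.
\end{proof}

\begin{prop}\label{prop:lower}
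Every $h\in\Hol_\beta(X,d)$ satisfies
\[
\Hol_{2\alpha}(h)\leq 2^{q+2}\,8^{\df/2\alpha}\,C_\mu\,\|\K_h\|.
\]
\end{prop}

\begin{proof}
The number $M:=\Hol_{2\alpha}(h)$ is finite, since $2\alpha<\beta$ and $X$ is bounded. Choose points $a,b$ at a distance $\sigma>0$ with $|h(a)-h(b)|\geq\frac12M\sigma^{2\alpha}$. After multiplying $h$ by a scalar of modulus one, we may assume that $h(a)-h(b)\geq\frac12M\sigma^{2\alpha}$.

Put $\varepsilon:=8^{-1/2\alpha}<1/8$, and consider the balls $U:=B(a,\varepsilon\sigma)$ and $V:=B(b,\varepsilon\sigma)$. For $x\in U$ and $y\in V$ we have $0<d(x,y)\leq2\sigma$ and
\[
\operatorname{Re}(h(x)-h(y))\geq\tfrac12M\sigma^{2\alpha}-2M(\varepsilon\sigma)^{2\alpha}=\tfrac14M\sigma^{2\alpha}.
\]
Hence $\operatorname{Re}K_h\geq2^{-q-2}M\sigma^{-\df}$ on $U\times V$. By \eqref{eq:Ahlfors},
\[
\|\K_h\|\geq\frac{\operatorname{Re}\langle\chi_U,\K_h\chi_V\rangle}{\sqrt{\mu(U)\mu(V)}}\geq2^{-q-2}M\sigma^{-\df}\sqrt{\mu(U)\mu(V)}\geq2^{-q-2}C_\mu^{-1}\varepsilon^{\df}M.\qedhere
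\]
\end{proof}

\section{Ideal spectral metric spaces}

Let $\mathcal A$ be a dense $*$-subalgebra of a unital $C^*$-algebra of operators on a Hilbert space $H$, and let $D$ be self-adjoint with compact resolvent. Recall that $(\mathcal A,H,D)$ is a \emph{spectral triple} if the elements of $\mathcal A$ preserve $\Dom D$ and have bounded commutators with $D$. It is \emph{$p$-summable} if $(1+|D|)^{-p}$ has finite trace. In the terminology of \cite[Definition 3.2]{GM}, one obtains an \emph{$\Sp$-spectral metric space} when the commutators lie in $\Sp$ and the Monge--Kantorovi\v{c} metric of the seminorm $\|\cl([D,\cdot\,])\|_{\Sp}$ generates the weak $*$-topology on the state space.

\subsection{Lip-seminorms from Schatten commutators}
We identify the Borel probability measures on $X$ with the state space $S(C(X))$. For brevity, put
\[
L_p(h):=\|\K_h\|_{\Sp},\qquad\rho_p:=\rho_{\alpha,\beta,p}.
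\]

\begin{thm}\label{thm:main}
Let $0<2\alpha<\beta\leq1$. Then $(\Hol_\beta(X,d),L^2(X,\mu),\Da)$ is a spectral triple over $C(X)$, and it is $p$-summable if and only if $p>\df/2\alpha$. Moreover, there are constants $0<c<C$ such that the following hold for all $p_0<p\leq\infty$, where
\[
c_p:=c\,\bigl\|(n^{-1/p_0})_{n\geq1}\bigr\|_{\ell^p}^{-1}\in(0,c].
\]
\begin{enumerate}
\item For every $h\in\Hol_\beta(X,d)$, the operator $\cl([\Da,\m_h])=\K_h$ lies in $\Sp$, and
\begin{equation}\label{eq:twosided}
C^{-1}\Hol_{2\alpha}(h)\leq L_p(h)\leq c_p^{-1}\Hol_\beta(h).
\end{equation}
Further, $L_p$ is $*$-invariant and vanishes exactly on the constants.
\item The function $\rho_p$ is a metric that generates the weak $*$-topology on $S(C(X))$. In particular, if also $p\geq1$, then $(\Hol_\beta(X,d),L_p)$ is an $\Sp$-spectral metric space.
\item For all $x,y\in X$, we have $c_p\,d(x,y)^\beta\leq\rho_p(\delta_x,\delta_y)\leq C\,d(x,y)^{2\alpha}$.
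\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:Weyl} and Lemma \ref{lem:domain} show that we have a spectral triple. It is $p$-summable exactly when $\sum_nn^{-2\alpha p/\df}$ converges.

(1) Membership in $\Sp$ and the upper bound follow from Proposition \ref{prop:upper}. The lower bound follows from Proposition \ref{prop:lower} and $\|\K_h\|\leq L_p(h)$. We may decrease $c$ so that $c<C$. The last two assertions follow from \eqref{eq:bounded} and \eqref{eq:twosided}.

(2) This is the usual compactness argument, compare \cite{Rie}. Fix $x_0\in X$. Adding a constant to $h$ changes neither $L_p(h)$ nor $\varphi(h)-\psi(h)$. Therefore,
\[
\rho_p(\varphi,\psi)=\sup_{h\in\mathcal B}|\varphi(h)-\psi(h)|,\qquad\mathcal B:=\{h\in\Hol_\beta(X,d):L_p(h)\leq1,\ h(x_0)=0\}.
\]
By the lower bound in \eqref{eq:twosided}, the set $\mathcal B$ is bounded and equicontinuous. It is thus totally bounded in $C(X)$, by the Arzel\`a--Ascoli theorem. So $\rho_p$ is a finite pseudometric. Since states have norm one, a weak $*$-convergent net of states converges uniformly on $\mathcal B$, that is, with respect to $\rho_p$.

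Conversely, the upper bound in \eqref{eq:twosided} gives
\begin{equation}\label{eq:test}
|\varphi(h)-\psi(h)|\leq c_p^{-1}\Hol_\beta(h)\,\rho_p(\varphi,\psi)\qquad(h\in\Hol_\beta(X,d)).
\end{equation}
As $\Hol_\beta(X,d)$ is dense in $C(X)$, it follows that $\rho_p$ separates states and that $\rho_p$-convergence implies weak $*$-convergence.

(3) The upper bound is immediate from \eqref{eq:twosided}. For the lower bound, apply \eqref{eq:test} to $h=d(\cdot,y)^\beta$, which has $\Hol_\beta(h)\leq1$.
\end{proof}

This proves Theorem A, and with it \cite[Theorems A and 3.3]{GM}.

\subsection{The limiting metric and Dirac masses}
We finish with two further consequences of the same estimates.

\begin{thm}\label{thm:limit}
Let $0<2\alpha<\beta\leq1$.
\begin{enumerate}
\item As $p\to\infty$, the metrics $\rho_p$ increase to $\rho_\infty$, uniformly on $S(C(X))\times S(C(X))$.
\item For all $p_0<p\leq\infty$ and $a,b\in X$, we have
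\[
c_p\,d(a,b)^{2\alpha}\lesssim\rho_p(\delta_a,\delta_b)\leq C\,d(a,b)^{2\alpha}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The number $\rho_p(\varphi,\psi)$ is the supremum of $|\varphi(h)-\psi(h)|/L_p(h)$ over the non-constant $h\in\Hol_\beta(X,d)$. For each such $h$, the numbers $L_p(h)$ decrease to $L_\infty(h)>0$. Interchanging the suprema over $p$ and $h$, we see that $\rho_p$ increases pointwise to $\rho_\infty$. By Theorem \ref{thm:main}, all these functions are continuous on the weak $*$-compact space $S(C(X))\times S(C(X))$. The convergence is therefore uniform, by Dini's theorem.

(2) Only the lower bound remains to be proved. Let $\sigma:=d(a,b)>0$ and
\[
h(x):=\max\{0,\sigma-d(x,a)\}^\beta.
\]
Then $\Hol_\beta(h)\leq1$ and $0\leq h\leq\sigma^\beta=h(a)-h(b)$. Hence $|K_h|\leq G_{\beta,\sigma}$, and Lemma \ref{lem:Schur} gives $\|\K_h\|\lesssim\sigma^{\beta-2\alpha}$.

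Let $P$ be multiplication by $\chi_{B(a,\sigma)}$, and let $r\leq\sigma$. The cells $V_i$ that meet $B(a,\sigma)$ lie in $B(a,3\sigma)$. So $\rank(P\F_r)\leq A(\sigma/r)^{\df}$, for a constant $A$ depending only on $(X,d,\mu)$. For $n\geq 2A$, take $r=\sigma(2A/n)^{1/\df}$ in \eqref{eq:approx}. For $n<2A$, use the norm bound above. In both cases,
\[
s_n(P\K_h)\lesssim\sigma^{\beta-2\alpha}n^{-1/p_0}.
\]
Since $h$ is real and vanishes outside $B(a,\sigma)$, we have $\K_h^*=-\K_h$ and $(1-P)\K_h(1-P)=0$. Therefore,
\[
\K_h=P\K_h-(1-P)(P\K_h)^*.
\]
Approximating each summand by an operator of rank less than $n$ gives $s_{2n-1}(\K_h)\leq2s_n(P\K_h)$. It follows that $L_p(h)\lesssim c_p^{-1}\sigma^{\beta-2\alpha}$, and so
\[
\rho_p(\delta_a,\delta_b)\geq\frac{h(a)-h(b)}{L_p(h)}\gtrsim c_p\,\sigma^{2\alpha}.\qedhere
\]
\end{proof}

\end{document}
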